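\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Nonlinearly Stable Solitons and Vortices in Discrete Nonlinear Schr\"odinger Lattices with Spatially Modulated Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing discrete nonlinear Schr\"odinger lattice whose nonlinearity coefficient $g$ grows away from the center. Its extended bright soliton was found numerically to be linearly stable for couplings up to $0.2$ [Phys. Rev. E \textbf{91}, 043201 (2015)]. We prove that this soliton exists, is unique and is nonlinearly stable at every coupling and in every dimension, under the sharp condition $\sum 1/g<\infty$. In two dimensions we construct an extended vortex at every coupling and prove its nonlinear stability against odd perturbations. For exponential modulations centered on a lattice cell, this vortex is nonlinearly stable against \emph{all} small finite-energy perturbations, in an explicit range of couplings. We also settle two questions left open in the above work: vortex squares do not continue from the anti-continuum limit, and the small eigenvalues of the vortex cross are obtained in closed form at leading order.
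\end{abstract}

\maketitle

\section{Introduction}

A uniform self-defocusing medium supports localized structures only on a background. If the repulsion grows fast enough away from a center, the medium also traps bright solitons and vortices~\cite{bor}. This mechanism belongs to the wider subject of spatially modulated nonlinearities, reviewed in Ref.~\cite{rev}. It has been used to build vortex clusters~\cite{clusters}, and it was carried over to one-dimensional (1D) lattices in Ref.~\cite{glig}.

A second line of work concerns vortices of the discrete nonlinear Schr\"odinger (DNLS) equation. They are usually continued from the anti-continuum (AC) limit of zero coupling~\cite{ma}. For homogeneous lattices, this approach has given persistence and stability criteria~\cite{pkf}, the spectrum of the vortex cross~\cite{kp}, nonexistence results for degenerate phase patterns~\cite{penati}, and site-centered vortices on a constant background~\cite{cuevas}. The stability found in these works is spectral. The vortices carry modes with both signs of energy, so the conserved quantities do not control their perturbations.

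Kevrekidis, Malomed, Saxena, Frantzeskakis and Bishop~\cite{src} joined the two subjects in 2D. They analyzed few-site states near the AC limit and computed a vortex cross. Their most robust state was an extended soliton, with all sites excited, which was linearly stable in their computations for couplings $\varepsilon\le 0.2$. They left open its stability analysis, the existence of vortex squares, the eigenvalues of the cross, and the 3D case. A later study~\cite{khwhk} treated 1D lattices with algebraic modulation, where the stability of the extended state was again found numerically.

Here we prove nonlinear (orbital) stability of the extended soliton for all couplings and dimensions, and we answer the questions on the square and the cross. We then show that the model has \emph{nonlinearly stable vortices}. We know of no earlier proof of this property for a vortex soliton on an infinite DNLS lattice.

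Several ideas are borrowed. The treatment of the positive state adapts the arguments of Brezis and Oswald~\cite{bo}, Lassoued and Mironescu~\cite{lm}, and Cazenave and Lions~\cite{cl}. Cell-centered rotating waves were shown to be stable in finite lattices of dissipative phase oscillators by Paullet and Ermentrout~\cite{pe}, and were constructed on infinite lattices by Bramburger~\cite{bram}. For the continuum Ginzburg--Landau vortex, positivity of the second variation and orbital stability are known~\cite{mir,dfk,gps}. Our factorization of the second variation is in the spirit of those works.

Section II introduces the model, the results and the basic identities. Section III gives the proofs, first for the stationary modes and then for their evolution. Section IV lists what remains open. No numerical simulations are used.

\section{The Model and Its Analysis}

On the lattice $\mathbb Z^d$, or a translate of it, we consider
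\begin{equation}
i\dot u_j=-\varepsilon(\Delta u)_j+g_j|u_j|^2u_j,\qquad \varepsilon>0,\quad g_j>0.
\label{dnls}
\end{equation}
Here $\Delta=A-2d$, and $(Au)_j$ is the sum of $u_k$ over the nearest neighbors $k\sim j$. Stationary states $u=e^{-i\mu t}v$, with $\mu>0$, solve
\begin{equation}
Lv=0,\qquad L=-\varepsilon\Delta-\mu+g|v|^2 .
\label{stat}
\end{equation}
By scaling, only $\varepsilon/\mu$ matters, and \emph{we set $\mu=1$ except in item 3 below and its proof}. We write $a=g^{-1/2}$ and use two conditions:
\begin{itemize}
\item[(C1)] $G=\sum_j 1/g_j<\infty$.
\item[(C2)] $q=\inf_{j\sim k}a_k/a_j>0$. In this case $M\ge0$ denotes an upper bound for $\Delta a/a$.
\end{itemize}
In 2D we call $g$ \emph{symmetric} if $g(x,y)=g(-x,y)=g(y,x)$. The lattice is then either $\mathbb Z^2$ (the \emph{on-site} case) or $(\mathbb Z+\frac12)^2$ (the \emph{off-site} case). For symmetric $g$, exponential growth is expressed by a third condition:
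\begin{itemize}
\item[(C3)] For some $\vartheta<1$, $a(x,y)\le\vartheta\,a(x-1,y)$ whenever $|y|\le2x$ and $x$ is large.
\end{itemize}
The modulation of Ref.~\cite{src},
\begin{equation}
g_*(x,y)=\exp\big(2(|x|+|y|)\big),
\end{equation}
satisfies all three conditions on both lattices, with $q=\vartheta=e^{-1}$ and $M=4(\cosh1-1)$. That paper used the on-site lattice.

Let $\|\cdot\|$ be the $\ell^2$ norm, $N(u)=\|u\|^2$, and let $X$ be the space with norm $\|u\|_X=(\sum g|u|^4)^{1/4}$. For any set $K$ of sites,
\begin{equation}
\sum_{j\notin K}|u_j|^2\le\Big(\sum_{j\notin K}1/g_j\Big)^{1/2}\|u\|_X^2 .
\label{emb}
\end{equation}
So under (C1), $X$ embeds compactly in $\ell^2$. Every $\ell^2$ solution of Eq.~(\ref{stat}) lies in $X$, as one sees on multiplying by $\bar v$ and summing. The energy minus $\mu N$ is
\begin{equation}
F(u)=\varepsilon\sum_{\rm bonds}|u_j-u_k|^2-\mu N(u)+\tfrac12\|u\|_X^4 .
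\end{equation}
A state $v$ is \emph{orbitally stable} if solutions starting sufficiently close to $v$ in $X$ stay arbitrarily close in $X$ to the circle $\{e^{i\theta}v\}$ for all times. The class of solutions is specified in Sec.~III\,B. The state is \emph{spectrally stable} if the spectrum of the linearization in $\ell^2$ is purely imaginary.

We prove the following results.

\begin{enumerate}
\item \textbf{No vortex squares.} Let $d=2$, and let $S$ be the four corners of a cell. Suppose that $g$ differs at two opposite corners, as $g_*$ does on every cell of $\mathbb Z^2$. For small $\varepsilon$, every $\ell^2$ solution with $g|v|^2\ge\frac12$ on $S$ and $g|v|^2\le\frac12$ off $S$ is real up to a constant phase.

\item \textbf{Vortex cross.} Let $g$ be symmetric on $\mathbb Z^2$ and satisfy (C1) and (C2). For small $\varepsilon$ the cross on the sites $(\pm1,0),(0,\pm1)$ exists and is spectrally stable. Besides the double zero, its small eigenvalues are
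\begin{equation}
\lambda=\pm2i\varepsilon+O(\varepsilon^2)\ \ \text{(two pairs)},\qquad
\lambda=\pm4i\varepsilon^2\sqrt{g(1,1)/g(1,0)}+O(\varepsilon^3).
\label{cross}
\end{equation}
For $g_*$ the last pair is $\pm4ie\,\varepsilon^2+O(\varepsilon^3)$.

\item \textbf{Extended soliton.} Assume (C1), with any $d$. For all $\varepsilon,\mu>0$, Eq.~(\ref{stat}) has exactly one positive $\ell^2$ solution. Up to a phase it is the unique minimizer of $F$, and it is orbitally stable. Its norm increases strictly with $\mu$ and obeys $(\mu-2d\varepsilon)G\le N\le\mu G$. Conversely, if (C2) holds or $\mu>2d\varepsilon$, a positive $\ell^2$ solution can exist only under (C1).

\item \textbf{Extended vortex.} Let $g$ be symmetric, on either lattice, and satisfy (C1). For every $\varepsilon>0$ there is a solution $V$ of topological charge one, nonzero at every site other than $(0,0)$. Up to a phase and complex conjugation, it is the unique minimizer of $F$ among odd fields, $u_{-j}=-u_j$. It is orbitally stable within that class.

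\item \textbf{Full stability of the off-site vortex.} In the off-site case of item 4, assume also (C2), and put
\begin{equation}
\tau=\frac{M+3}{M+5},\quad \beta=\frac{2\varepsilon}{1-6\varepsilon},\quad
\sigma=1-\tau^2(1+\beta),\quad
\rho=q\sqrt{\frac{2(1-4\varepsilon)}{(1+\tau^2)(1+M\varepsilon)}} .
\end{equation}
Suppose that
\begin{equation}
\varepsilon<\tfrac16,\qquad\sigma>0,\qquad\beta<\frac{\sigma\rho^2}{1+2\sigma\rho}.
\label{crit}
\end{equation}
Then $V$ is spectrally stable. If (C3) holds too, $V$ is orbitally stable with no restriction on symmetry. More precisely, let
\[
\mathcal D(u)=\min_\theta\big(\|u-e^{i\theta}V\|^2+\|u-e^{i\theta}V\|_X^4\big).
\]
There are $C,\delta_0>0$ such that $\mathcal D(u(0))<\delta_0$ implies
\begin{equation}
\mathcal D(u(t))\le C\,\mathcal D(u(0))\quad\text{for all }t.
\label{main}
\end{equation}
Condition (\ref{crit}) holds for all small $\varepsilon$. For $g_*$ it holds for $0<\varepsilon\le1/50$.
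\end{enumerate}

The proofs use four general facts. Here $v\in\ell^2$ solves Eq.~(\ref{stat}), and $L$ is the associated operator.

\emph{Splitting of the energy.} Since $\langle v,Lv\rangle=0$, we have $F(v)=-\frac12\|v\|_X^4$. Under (C1), expanding the square gives, for all $u\in X$,
\begin{equation}
F(u)-F(v)=\langle u,Lu\rangle+\tfrac12\sum g\big(|u|^2-|v|^2\big)^2 .
\label{split}
\end{equation}
For $u=v+w$, the part of this expression that is quadratic in $w$ is
\begin{equation}
Q(w)=\langle w,Lw\rangle+2\sum g\,(\Rea\bar vw)^2 .
\label{Q}
\end{equation}

\emph{Factorization.} If $\varphi$ is real and $L\varphi=0$, summation by parts gives, for finitely supported $z$,
\begin{equation}
\langle f,Lf\rangle=\varepsilon\sum_{\rm bonds}\varphi_j\varphi_k|z_j-z_k|^2,\qquad f=\varphi z .
\label{gs}
\end{equation}
We also use this for $f\in X$, or for $f\in\ell^2$ when $L$ is bounded. In those uses, any bond with $\varphi_j\varphi_k<0$ has $\varphi_k=-\varphi_j$ and contributes $-\varepsilon|f_j+f_k|^2$, which is summable. Truncating $f$ and applying Fatou's lemma to the other bonds then gives Eq.~(\ref{gs}) with ``$\ge$'' in place of equality.

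\emph{Compactness.} Assume (C1). By Eq.~(\ref{emb}), $F\ge\frac12\|u\|_X^4-\mu G^{1/2}\|u\|_X^2$. Consider a minimizing sequence in $X$, or in a subspace defined by symmetries. It is bounded, so a subsequence converges in $\ell^2$, and the quadratic terms of $F$ converge. By Fatou's lemma the limit is a minimizer, and the $X$ norms converge to its norm. Hence the subsequence converges in $X$.

\emph{An upper bound.} Under (C1) and (C2),
\begin{equation}
g|v|^2\le\mu+M\varepsilon ,
\label{up}
\end{equation}
so $L$ is bounded. To see this, put $b=\sqrt{\mu+M\varepsilon}\,a$. Then $(gb^2-\mu)b\ge\varepsilon\Delta b$, while Eq.~(\ref{stat}) gives $(g|v|^2-\mu)|v|\le\varepsilon\Delta|v|$. Cross-multiply, subtract, and sum over the set $P=\{|v|>b\}$. The bonds inside $P$ cancel, leaving
\[
\sum_{P}g\,b\,|v|\,(|v|^2-b^2)\le\varepsilon\sum_{j\in P,\ k\notin P,\ k\sim j}\big(b_j|v_k|-|v_j|b_k\big)\le0 .
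\]
Thus $P$ is empty.

\section{Analytical Results}

\subsection{Stationary modes and their stability}

\subsubsection{The square}

Number the corners cyclically, with $g_1\ne g_3$. The first-order persistence condition of Ref.~\cite{src} does not decide the question. When $g_2=g_4$, it admits a whole family of complex patterns, those with $v_2=-v_4$ parallel to $v_1+v_3$. We use a rank argument instead.

Write Eq.~(\ref{stat}) as $Dv=\varepsilon Av$, with $D=g|v|^2-1+4\varepsilon$. Off $S$ we have $-1\le D\le-\frac12+4\varepsilon$, so there $D-\varepsilon A$ has a real inverse $D^{-1}+O(\varepsilon)$. The values of $v$ off $S$ are therefore real linear combinations of $v_1,\dots,v_4$. Eliminating them gives $Tv_S=0$, with the real matrix
\begin{equation}
T=\begin{pmatrix}t_1&-1&0&-1\\-1&t_2&-1&0\\0&-1&t_3&-1\\-1&0&-1&t_4\end{pmatrix}+O(\varepsilon^2),
\qquad t_j=\frac{D_j}{\varepsilon}+O(\varepsilon).
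\label{T}
\end{equation}
The off-diagonal error is $O(\varepsilon^2)$ because no outside site is adjacent to two corners. All constants depend only on the values of $g$ on $S$.

The row in which $|v_j|$ is largest shows that this $t_j$ is bounded, so $v_S$ is bounded. As $|v_j|^2\ge1/(2g_j)$, all the $t_j$ are then bounded, and $|v_j|=a_j+O(\varepsilon)$. Hence $|v_1+v_3|\ge|a_1-a_3|-O(\varepsilon)$, and row 4 shows that $|t_4|\ge c>0$.

Suppose that $v$ is not real up to a phase. Then $\Rea v_S$ and $\Ima v_S$ are independent null vectors of $T$. So there is a null vector $h$ with $h_2=0$ and $\max|h_j|=1$. Row 2 gives $h_1+h_3=O(\varepsilon^2)$, and row 4 then gives $h_4=O(\varepsilon^2)$. Thus $|h_1|=1+O(\varepsilon^2)$, and row 1 gives $t_1=O(\varepsilon^2)$.

Now apply $T$ to $v_S$. Row 1 gives $v_4=-v_2+O(\varepsilon^2)$, and rows 2 and 4 then give $t_2+t_4=O(\varepsilon^2)$. By Eq.~(\ref{T}),
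\[
\varepsilon(t_2-t_4)=(g_2-g_4)|v_2|^2+O(\varepsilon^2).
\]
If $g_2\ne g_4$, this contradicts the boundedness of the $t_j$. If $g_2=g_4$, it gives $t_4=O(\varepsilon)$, again a contradiction. This proves item 1.

\subsubsection{The vortex cross}

Identify the site $(x,y)$ with $j=x+iy$. The eight symmetries $\gamma$ of the square then act both on sites and on field values. We call $u$ \emph{equivariant} if $u_{\gamma j}=\gamma u_j$ for all $\gamma$. This means that $u=\xi+i\zeta$, where $\xi$ is odd in $x$ and even in $y$, and $\zeta(x,y)=\xi(y,x)$.

Let $S=\{\pm1,\pm i\}$, and let $V^0_j=a_jj$ on $S$ and $V^0_j=0$ elsewhere. The rescaled field $\psi=V/a$ obeys
\[
(|\psi|^2-1+4\varepsilon)\psi=\varepsilon a^{-1}A(a\psi).
\]
By (C2) this is a smooth equation for bounded equivariant $\psi$. At $\varepsilon=0$, $\psi=V^0/a$, its derivative is multiplication by $2$ on $S$ and by $-1$ elsewhere. The implicit function theorem gives a smooth branch $V=\xi+i\zeta$, which lies in $\ell^2$ by (C1). Off $S$ it satisfies $V=-\varepsilon AV^0+O(\varepsilon^2a)$. Since $A^2V^0=3V^0$ on $S$, we obtain
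\begin{equation}
U=|\psi_{1,0}|^2=1+O(\varepsilon),\quad
D=U-1+4\varepsilon=-3\varepsilon^2+O(\varepsilon^3),\quad
V_{1,1}=-\varepsilon a_{1,0}(1+i)+O(\varepsilon^2).
\label{exp}
\end{equation}

For perturbations $e^{\lambda t}p+e^{\bar\lambda t}\bar r$, with $\nu=i\lambda$, the linearized problem is
\[
(\mathcal M-\nu\Sigma)\binom pr=0,\qquad
\mathcal M=\begin{pmatrix}L+|\psi|^2&\psi^2\\ \bar\psi^2&L+|\psi|^2\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
At $\varepsilon=0$ the spectrum of $\Sigma\mathcal M$ is $\{0,\pm1\}$. The form $\langle\cdot,\Sigma\,\cdot\rangle$ is uniformly definite on each of the spectral subspaces at $\pm1$. This persists for small $\varepsilon$, because the spectral projections are norm continuous. As $\Sigma\mathcal M$ is symmetric for this form, the spectrum near $\pm1$ stays real.

For $|\nu|\le\frac12$, the block of $\mathcal M-\nu\Sigma$ off $S$ is ${\rm diag}(-1-\nu,-1+\nu)+O(\varepsilon)$, and we eliminate it. The Schur complement splits over the four sectors $p_{ij}=i^{l+1}p_j$, $r_{ij}=i^{l-1}r_j$, with $l$ taken modulo 4. On functions on $S$ that acquire the factor $i^l$ under rotation, $A^2$ restricted to $S$ acts as the number $c_l$, where $c_0=9$, $c_{\pm1}=3$ and $c_2=1$. In terms of the values of $p$ and $r$ at $(1,0)$, the blocks are
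\[
E_l(\nu)=\begin{pmatrix}U+D-\nu+\dfrac{\varepsilon^2c_{l+1}}{1+\nu}&U\\ U&U+D+\nu+\dfrac{\varepsilon^2c_{l-1}}{1-\nu}\end{pmatrix}+O(\varepsilon^3).
\]
They are analytic in $\nu$ and Hermitian for real $\nu$. Therefore
\begin{equation}
\det E_l(\nu)=-\nu^2+(c_{l+1}+c_{l-1}-6)\varepsilon^2+O(\varepsilon^3+\varepsilon^2|\nu|).
\end{equation}
By Rouch\'e's theorem, each determinant has two zeros in the disk. For $l=\pm1$ it changes sign at $\nu=\pm2\varepsilon+O(\varepsilon^2)$, which gives the first two pairs in Eq.~(\ref{cross}).

For $l=0,2$, the symmetry $(p,r,\nu)\mapsto(\bar r,\bar p,-\bar\nu)$ makes the determinant even in $\nu$. Thus
\[
\det E_l(\nu)=\det E_l(0)-\nu^2\big(1+O(\varepsilon^2)\big).
\]
The phase mode $(V,-\bar V)$ gives $\det E_0(0)=0$. For $l=2$ we use the trial vector $Z=(\bar V,-V)$. Its residual $Z'=\mathcal MZ=-4ig\,\xi\zeta\,(V,\bar V)$ vanishes on $S$ and has norm $O(\varepsilon^3)$. Let $\mathcal M_o$ be the block of $\mathcal M$ off $S$, and $E$ the full Schur complement at $\nu=0$. Then $EZ_S=O(\varepsilon^4)$, and by Eq.~(\ref{exp}),
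\[
\langle Z_S,EZ_S\rangle=\langle Z,Z'\rangle-\langle Z',\mathcal M_o^{-1}Z'\rangle
=16\sum g\,\xi^2\zeta^2+O(\varepsilon^6)=64\,g_{1,1}a_{1,0}^4\varepsilon^4+O(\varepsilon^5).
\]
Also $\|Z_S\|^2=8a_{1,0}^2+O(\varepsilon)$. The eigenvalues of $E_2(0)$ are therefore $2+O(\varepsilon)$ and $8\varepsilon^4g_{1,1}/g_{1,0}+O(\varepsilon^5)$. So $\det E_2$ has two real zeros, with $\nu^2=16\varepsilon^4g_{1,1}/g_{1,0}+O(\varepsilon^5)$. This proves item 2.

\subsubsection{The extended soliton}

Under (C1), $F$ has a minimizer $v$. It is nonzero, because a sufficiently broad bump of small amplitude has $F<0$. Replacing $v$ by $|v|$ does not raise $F$, so we take $v\ge0$. Varying single sites gives Eq.~(\ref{stat}). A zero of $v$ would force zeros at all its neighbors, so $v>0$.

For any positive $\ell^2$ solution $v$, Eqs.~(\ref{split}) and (\ref{gs}) give
\begin{equation}
F(u)-F(v)\ge\varepsilon\sum_{\rm bonds}v_jv_k\Big|\frac{u_j}{v_j}-\frac{u_k}{v_k}\Big|^2+\frac12\sum g\big(|u|^2-v^2\big)^2 .
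\label{global}
\end{equation}
The right side vanishes only for $u=e^{i\theta}v$. This proves both uniqueness statements.

Let $v'$ be the solution for $\mu'\ne\mu$. Adding the strict inequalities $F_\mu(v')>F_\mu(v)$ and $F_{\mu'}(v)>F_{\mu'}(v')$ gives $(\mu-\mu')(N-N')>0$. The bound $N\le\mu G$ follows from $\|v\|_X^4\le\mu N$ and Eq.~(\ref{emb}). The lower bound follows from
\begin{equation}
gv^2=\mu-2d\varepsilon+\varepsilon Av/v>\mu-2d\varepsilon .
\label{low}
\end{equation}

For the converse, let $v$ be a positive $\ell^2$ solution. If $\mu>2d\varepsilon$, Eq.~(\ref{low}) gives (C1) at once. Otherwise assume (C2), and choose a cube large enough to support some $f\neq0$ with $\varepsilon\langle f,-\Delta f\rangle\le\frac\mu2\|f\|^2$. By Eq.~(\ref{gs}), $L$ is nonnegative on every translate of $f$. So every translate of the cube contains a site with $gv^2\ge\mu/2$. By (C2), the sum of $1/g$ over that cube is at most a fixed multiple of $v^2$ at this site. Tiling the lattice by such cubes gives (C1).

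Condition (C1) is the precise form of the rule that $g$ must grow faster than $r^d$, with $r$ the distance from the center. For instance, $g\sim r^2\ln r$ obeys that rule in 2D but supports no extended soliton.

\subsubsection{The extended vortex}

Minimize $F$ over equivariant fields. The minimum is negative, as a small broad bump placed in one octant and copied by symmetry shows.

Next, fold the minimizer: replace each value $u_j$ by the point of its symmetry orbit that lies in the same closed octant as $j$. For $0\le y\le x$ the new value is
\[
\max(|\Rea u_j|,|\Ima u_j|)+i\min(|\Rea u_j|,|\Ima u_j|).
\]
Folding preserves equivariance and $|u_j|$. It does not increase $|u_j-u_k|$ on bonds within a closed octant. The only other bonds join mirror images across an axis. Across the $x$ axis $|u_j-u_k|=2|\Ima u_j|$, which does not increase either, and the $y$ axis is equivalent. We thus have a nonzero minimizer $V=\xi+i\zeta$ with
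\begin{equation}
\xi\ge\zeta\ge0\qquad\text{for }0\le y\le x .
\label{oct}
\end{equation}

The field $LV$ is equivariant and orthogonal to all finitely supported equivariant variations, so $LV=0$. Since $L$ is real, $L\xi=L\zeta=0$. A zero of $\xi$ in the half-plane $x>0$ would spread to the whole half-plane, so $\xi>0$ there. Thus $V$ vanishes at no site other than the origin. It maps each octant into itself, so its charge is one.

In the off-site case we need two more bounds. Put $W=g|V|^2-1$. At a site $(x,\frac12)$ with $x\ge\frac32$, let $\sum'$ run over the three neighbors with $y>0$. By parity and Eq.~(\ref{oct}),
\[
(W+3\varepsilon)\,\xi=\varepsilon\textstyle\sum'\xi\ \ge\ \varepsilon\sum'\zeta=(W+5\varepsilon)\,\zeta .
\]
Hence $\zeta<\xi$ at these sites. Under (C2), Eq.~(\ref{up}) gives $W\le M\varepsilon$, and so
\begin{equation}
\zeta(x,\tfrac12)\le\tau\,\xi(x,\tfrac12),\qquad x\ge\tfrac32 .
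\label{row}
\end{equation}
Furthermore, $(W+4\varepsilon)\xi=\varepsilon A\xi>0$ throughout the octant $0<y\le x$. Indeed, the only negative neighbor occurs at $(\frac12,\frac12)$, where it cancels against the value at $(\frac12,-\frac12)$. Thus, at all sites,
\begin{equation}
g|V|^2>1-4\varepsilon .
\label{lowV}
\end{equation}

On both lattices, $\xi^2$, $\zeta^2$ and $\xi\zeta$ are linearly independent. The last has a different parity from the first two. These two agree on the diagonal, but differ at $(1,0)$ or at $(\frac32,\frac12)$.

Any odd field can be written as $u=f_1+f_2$, where $f_1$ has the parities of $\xi$ and $f_2$ has those of $\zeta$. These parts are orthogonal for $L$. Apply Eq.~(\ref{gs}) to $f_1$ with $\varphi=\xi$. The quotient $z$ is even in $x$, so bonds touching or crossing the $y$ axis contribute nothing. The same holds for $f_2$ with $\varphi=\zeta$ and the $x$ axis. Therefore
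\begin{equation}
\langle u,Lu\rangle\ge0\ \text{ for odd }u,\quad\text{with equality only if }u=\alpha_1\xi+\alpha_2\zeta,\ \ \alpha_{1,2}\in\mathbb C .
\label{odd}
\end{equation}
By Eq.~(\ref{split}), $V$ minimizes $F$ among odd fields, and any other minimizer has this form with $|u|=|V|$. Linear independence forces $|\alpha_1|=|\alpha_2|=1$ and $\Rea\alpha_1\bar\alpha_2=0$. Hence $u=e^{i\theta}V$ or $u=e^{i\theta}\bar V$.

\subsubsection{Positivity of the second variation for the off-site vortex}

Assume (C1), (C2) and (\ref{crit}). We claim that
\begin{equation}
Q(w)>0\qquad\text{for all }w\in\ell^2\text{ that are not real multiples of }iV .
\label{pos}
\end{equation}
The form $Q$ splits over odd and even $w$. For odd $w$, Eq.~(\ref{odd}) gives $Q\ge0$. Equality requires $w=\alpha_1\xi+\alpha_2\zeta$ and $\Rea\bar Vw=0$, and linear independence then gives $w\in i\mathbb RV$.

An even field has the form $w=(p+ir)+(r'+ip')$. Here $p,p'$ are real and even in both variables, and $r,r'$ are real and odd in both. By parity, the two brackets are orthogonal for $Q$. Exchanging $x$ and $y$ turns the form for the second bracket into that for the first. So it suffices to treat $w=p+ir$, for which $\Rea\bar Vw=\xi p+\zeta r$.

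Let $\Omega$ be the quadrant $x,y>0$, and let $R$ be its bottom row, $y=\frac12$. On $\Omega$ write $p=\zeta\phi$ and $r=-\xi\chi$. Apply Eq.~(\ref{gs}) to $p$ with $\varphi=\zeta$, and to $r$ with $\varphi=\xi$. Bonds crossing the $y$ axis contribute nothing. Those crossing the $x$ axis contribute $-8\varepsilon\sum_Rp^2$ and $+8\varepsilon\sum_Rr^2$. Hence
\begin{align}
\frac{Q(w)}{4\varepsilon}\ge{}&\sum_{{\rm bonds\ in}\ \Omega}\Big[\zeta_j\zeta_k(\phi_j-\phi_k)^2+\xi_j\xi_k(\chi_j-\chi_k)^2\Big]\nonumber\\
&+2\sum_R\big(\xi^2\chi^2-\zeta^2\phi^2\big)+\frac2\varepsilon\sum_\Omega g\,\xi^2\zeta^2(\phi-\chi)^2 .
\label{even}
\end{align}
The only negative terms lie on $R$. There $\xi^2\ge|V|^2/2$, so Eq.~(\ref{lowV}) gives
\[
\delta=\frac{\varepsilon}{g\xi^2}<\frac{2\varepsilon}{1-4\varepsilon}<1,\qquad \frac1{1-\delta}<1+\beta .
\]
Minimizing over $\phi$ gives $(\phi-\chi)^2/\delta-\phi^2\ge-\chi^2/(1-\delta)$. So each site of $R$ contributes at least
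\[
2\big[\xi^2-(1+\beta)\zeta^2\big]\chi^2
\]
to the second line of Eq.~(\ref{even}). By Eq.~(\ref{row}), this is at least $2\sigma\xi^2\chi^2$ when $x\ge\frac32$. At the corner $(\frac12,\frac12)$ it equals $-2\beta\xi^2\chi^2$.

A single negative term remains. Label the corner $0$ and the site $(\frac32,\frac12)$ as $1$. Equations (\ref{up}), (\ref{row}) and (\ref{lowV}) give
\[
\xi_0^2\le\frac{(1+M\varepsilon)a_0^2}{2},\qquad \xi_1^2\ge\frac{(1-4\varepsilon)a_1^2}{1+\tau^2},
\]
so $\xi_1\ge\rho\,\xi_0$. These two sites and the $\chi$ term of the bond between them contribute at least
\[
\xi_0^2\Big[\rho(\chi_0-\chi_1)^2+2\sigma\rho^2\chi_1^2-2\beta\chi_0^2\Big]
\ge2\xi_0^2\Big[\frac{\sigma\rho^2}{1+2\sigma\rho}-\beta\Big]\chi_0^2 .
\]
By condition (\ref{crit}), the form on the left is positive definite in $(\chi_0,\chi_1)$. Thus $Q(w)\ge0$. If $Q(w)=0$, then $\chi_0=\chi_1=0$, and the remaining bond terms force $\chi\equiv0$ and $\phi$ constant. The last sum in Eq.~(\ref{even}), taken off $R$, then gives $\phi\equiv0$. This proves Eq.~(\ref{pos}).

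In real form the linearized equation is $\dot w=J\mathcal Hw$, where $J$ is skew and $\mathcal H\ge0$ is the bounded operator of $Q$. The nonzero spectrum of $J\mathcal H$ equals that of the skew-adjoint operator $\mathcal H^{1/2}J\mathcal H^{1/2}$. So $V$ is spectrally stable.

As $\varepsilon\to0$, $\beta\to0$ while $\sigma$ and $\rho$ have positive limits, so condition (\ref{crit}) holds for small $\varepsilon$. For $g_*$ and $\varepsilon\le1/50$ we have
\[
M<2.18,\qquad\tau^2<0.521,\qquad\beta\le1/22<0.046,\qquad\sigma>0.45,\qquad\rho>0.39 .
\]
The expression $\sigma\rho^2/(1+2\sigma\rho)$ increases in both variables, so it exceeds $0.050$. Condition (\ref{crit}) therefore holds in this range.

\subsection{Evolution of perturbed modes}

Assume (C1). By a solution we mean a function $u(t)$ that is locally bounded in $X$, satisfies Eq.~(\ref{dnls}) at each site, and obeys $F(u(t))\le F(u(0))$. By Eq.~(\ref{emb}), it is continuous in $\ell^2$. Our statements hold for every such solution, so uniqueness is not needed.

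A global solution exists for all data in $X$. Restrict Eq.~(\ref{dnls}) to centered boxes, with zero values outside. These finite systems conserve $F$, so their solutions are uniformly bounded in $X$. The Arzel\`a--Ascoli theorem gives a sitewise limit, and Eq.~(\ref{emb}) and Fatou's lemma give the inequality for $F$. For symmetric $g$, odd data yield odd solutions.

Under (C2) the condition on $F$ is automatic. The time derivatives of the terms of $F$ are then controlled by the quantities $|u_j||u_k|$ and $g_j|u_j|^3|u_k|$ for nearby $j,k$. These are summable by H\"older's inequality, so termwise differentiation shows that $F$ is conserved.

\subsubsection{The soliton, and odd perturbations of the vortex}

Let $u^n(0)\to v$ in $X$, where $v$ is the extended soliton. For any times $t_n$, the fields $u^n(t_n)$ form a minimizing sequence for $F$. By compactness and uniqueness, they approach the circle $\{e^{i\theta}v\}$ in $X$. This is orbital stability, and it completes item 3.

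In the odd class, the same argument keeps solutions near the union of the circles $\{e^{i\theta}V\}$ and $\{e^{i\theta}\bar V\}$. These circles are disjoint, and continuity in $\ell^2$ prevents a jump between them. This completes item 4.

\subsubsection{Arbitrary perturbations of the off-site vortex}

Equation (\ref{pos}) alone does not give nonlinear stability. In the tails, a perturbation of tiny energy can be much larger than $V$, so $F$ is not well approximated by $Q$ there. We avoid the problem by showing that the nonlinear term in Eq.~(\ref{split}) is needed at only finitely many sites. Assume now (C3) as well.

\emph{Step 1: $L$ is uniformly positive far from the center.} By Eqs.~(\ref{up}) and (\ref{lowV}), $|V|$ lies between two positive multiples of $a$. So does $\xi$ on the wedge $|y|\le x$, by Eq.~(\ref{oct}), and so does $\xi+\zeta$ on $\Omega$. Both functions are annihilated by $L$.

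Let $f$ have finite support $K_f$, far from the origin and inside one of the cones
\[
\{|y|<\tfrac23x\},\qquad\{\tfrac12x<y<2x\}.
\]
Take $\varphi=\xi$ in the first case and $\varphi=\xi+\zeta$ in the second. Then $\varphi$ is comparable to $a$ on $K_f$ and its neighbors. With $z=f/\varphi$ and $j'=j-(1,0)$, Eq.~(\ref{gs}) gives
\[
\langle f,Lf\rangle\ge c\,I^2,\qquad I^2=\sum_{j\in K_f}a_j^2|z_j-z_{j'}|^2 .
\]
By (C3) and the triangle inequality, $\|az\|\le I+\vartheta\|az\|$. Hence $\langle f,Lf\rangle\ge c'\|f\|^2$ for a fixed $c'>0$.

The two cones and their rotations by multiples of $\pi/2$ cover the punctured plane. Choose smooth functions $\omega_1,\dots,\omega_8$ of the polar angle, supported in these cones, with $\sum\omega_n^2=1$. Direct expansion gives the standard localization formula
\[
\langle f,Lf\rangle=\sum_n\langle\omega_nf,L\,\omega_nf\rangle
-\varepsilon\sum_{\rm bonds}\sum_n\big(\omega_n(j)-\omega_n(k)\big)^2\Rea\bar f_jf_k .
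\]
If $f$ vanishes within distance $s$ of the origin, the last term is $O(s^{-2})\|f\|^2$. So $L\ge c'/2$ on fields vanishing on a sufficiently large box. Since $L$ is bounded, it follows that
\begin{equation}
L=L_0+B,\qquad L_0\ge c'/2,\qquad B\text{ of finite rank}.
\label{gap}
\end{equation}

\emph{Step 2: finitely many nonlinear terms suffice.} Let $Q_K$ be the form (\ref{Q}) with the second sum restricted to a box $K$. We claim that, for some $K$ and $c>0$,
\begin{equation}
Q_K(w)\ge c\|w\|^2\qquad\text{whenever }\Rea\langle iV,w\rangle=0 .
\label{coer}
\end{equation}
If not, there are boxes $K_n$ exhausting the lattice and unit vectors $w_n$, satisfying the constraint, with $Q_{K_n}(w_n)\le1/n$. Pass to a weak limit $w$. By Eq.~(\ref{gap}), each $Q_K$ is weakly lower semicontinuous. Since $Q_K\le Q_{K_n}$ for large $n$, we get $Q_K(w)\le0$ for every $K$. Thus $Q(w)\le0$, and Eq.~(\ref{pos}) gives $w=0$. But then $Bw_n\to0$, so $\liminf Q_{K_n}(w_n)\ge c'/2$, a contradiction.

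\emph{Step 3: the Lyapunov estimate.} Write $e^{-i\theta}u=V+w$. Since $LV=0$, Eq.~(\ref{split}) becomes
\begin{equation}
F(u)-F(V)=\langle w,Lw\rangle+\tfrac12\sum g\big(2\Rea\bar Vw+|w|^2\big)^2 .
\label{exact}
\end{equation}
Because $g|V|^2$ is bounded, this gives $F(u)-F(V)\le C\mathcal D(u)$.

For the reverse bound, choose $\theta$ to minimize $\|w\|$, so that $\Rea\langle iV,w\rangle=0$. Drop the nonnegative terms of the sum in Eq.~(\ref{exact}) that lie outside $K$. By Eq.~(\ref{coer}), there is $\delta_1>0$ such that
\[
F(u)-F(V)\ge Q_K(w)-C_K\|w\|^3\ge\tfrac c2\|w\|^2\qquad\text{for }\|w\|\le\delta_1 .
\]
Equation (\ref{exact}) also gives $\|w\|_X^4\le4\big(F(u)-F(V)\big)+C\|w\|^2$. Hence
\[
\mathcal D(u)\le C\big(F(u)-F(V)\big)\qquad\text{for }\|w\|\le\delta_1 .
\]
Along a solution, $\|w(t)\|$ is continuous and $F(u(t))\le F(u(0))$. If $\mathcal D(u(0))$ is small enough, $\|w(t)\|$ can therefore never reach $\delta_1$, and Eq.~(\ref{main}) follows. This completes item 5. In particular, for small enough perturbations, the phase winding along any fixed square contour around the center equals $2\pi$ for all times.

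\section{Conclusions and Future Challenges}

The extended soliton of the modulated defocusing lattice is a unique, orbitally stable ground state at all couplings and in all dimensions, whenever $1/g$ is summable. In 2D, an extended vortex also exists at all couplings and is orbitally stable against odd perturbations. When an exponential modulation is centered on a cell and the coupling obeys condition (\ref{crit}), the vortex is a strict local minimizer of $F$ up to its phase. It is then stable against all small perturbations. Near the AC limit, the vortex squares sought in Ref.~\cite{src} do not exist, and the small eigenvalues of the cross are given by Eq.~(\ref{cross}).

Full nonlinear stability has been proved only for the off-site vortex. The method cannot give it for the on-site vortices at weak coupling: a unit perturbation of the empty central site has $Q=4\varepsilon-1$, which is negative for $\varepsilon<1/4$. We do not claim that the bound $\varepsilon\le1/50$ is sharp, and finding the true threshold is a natural next problem. For algebraic modulations we have proved spectral stability of the off-site vortex at weak coupling, but a nonlinear result would need a replacement for Eq.~(\ref{gap}). Vortices of higher charge, and vortex lines and rings in 3D, also remain to be treated.

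\end{document}
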